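\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\faces}{\mathscr{F}}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\cchamber}{\overline{C^+}}

\begin{document}

\title{Faces of coadjoint orbitopes by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

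\begin{abstract}
We give a short proof of the theorem of Biliotti, Ghigi and Heinzner that describes the faces of the convex hull of a coadjoint orbit through the faces of the convex hull of a Weyl group orbit. The proof rests on the fact that the projection onto a Cartan subalgebra is a finite average of group elements. From Lie theory it needs only the basic properties of maximal tori. We also recover the description of the extreme sets of the faces as closed orbits of parabolic subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $K$ be a compact connected Lie group, and identify its Lie algebra $\liek$ with $\liek^*$ by an invariant scalar product. The convex hull $\hO$ of an orbit $\OO\subset\liek$ is called a \emph{coadjoint orbitope}. Choose a maximal torus $T$, with Lie algebra $\liet$ and Weyl group $W$, and let $\pi:\liek\to\liet$ be the orthogonal projection. The set $\OO\cap\liet$ is a $W$-orbit, and its convex hull $P$ is the \emph{momentum polytope}. We write $\faces(\hO)$ and $\faces(P)$ for the sets of nonempty faces. For $\sigma\in\faces(P)$, let $\sigma^\perp$ be the orthogonal complement in $\liet$ of the direction of the affine hull of $\sigma$, and let $Z_K(\sigma^\perp)$ be the subgroup of $K$ that fixes $\sigma^\perp$ pointwise.

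The aim of this note is to give an elementary proof of the main theorem of Biliotti, Ghigi and Heinzner \cite{BGH1}.

\begin{teo}\label{main}
For every $\sigma\in\faces(P)$ the set $Z_K(\sigma^\perp)\cdot\sigma$ is an exposed face of $\hO$, and it equals $\hO\cap\pi^{-1}(\sigma)$. The map $\sigma\mapsto Z_K(\sigma^\perp)\cdot\sigma$ induces a bijection
\[
\faces(P)/W\longrightarrow\faces(\hO)/K,
\]
under which proper faces correspond to proper faces. In particular every face of $\hO$ is exposed.
\end{teo}

The difficult point is to control a face that is not yet known to be exposed. Two methods have been used for this.

The first is induction along a maximal chain of faces. In \cite{BGH1} it is combined with Atiyah's connectedness theorem, the convexity theorems of Kostant and of Atiyah--Guillemin--Sternberg, and the splitting of centralizers into simple factors. The same authors extended the theorem to polar representations in \cite{BGH2,BGH3}. Recently Shi \cite{Shi} proved the bijection for representations with a fat section, by an induction through slice representations that relies on a convexity theorem of Mendes.

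The second method is to realize the orbitope as a spectrahedron, since spectrahedra have only exposed faces. Sanyal, Sottile and Sturmfels \cite{SSS} did this for Schur--Horn orbitopes. Kobert \cite{Kob} and Kobert and Scheiderer \cite{KS} did it for all polar orbitopes, and theirs is the shortest earlier proof of the bijection known to us. Their spectrahedral description uses the highest weights of the fundamental representations and Kostant's convexity theorem \cite{Kos}. Neither \cite{KS} nor \cite{Shi} proves that the faces have the form $Z_K(\sigma^\perp)\cdot\sigma$.

We replace both methods by one observation. The point $\pi(z)$ is the arithmetic mean of finitely many conjugates of $z$, one of which is $z$ itself. So, by the definition of a face,
\begin{center}
\emph{a face of $\hO$ that contains $\pi(z)$, with $z\in\hO$, also contains $z$.}
\end{center}
This determines all the faces at once (Proposition \ref{all-faces}). The formula $Z_K(\sigma^\perp)\cdot\sigma$ then follows by applying the first derivative test simultaneously to all the vectors that expose $\sigma$. There is no induction on faces, and no use of symplectic geometry, highest weights or Kostant's theorem. The proof is complete at the end of \S\ref{polytope}.

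Several ingredients are borrowed. That $\pi$ is the average over $T$ is standard in the theory of invariant convex sets, see e.g.\ \cite{Neeb}. The derivative computation in Lemma \ref{critical} is classical: it is the one in Hunt's proof of the conjugacy theorem \cite{Hunt}, and it is also used in \cite{BGH1}. The faces $\hO\cap\pi^{-1}(\sigma)$ are those considered in \cite{Kob,KS}. Our proof of injectivity is the relative interior argument of those papers, in the form given in \cite{Shi}. What we have not seen elsewhere is the proof of Proposition \ref{all-faces} by averaging and the direct proof of Proposition \ref{formula}(b).

In \S\ref{complex} we deduce the second main result of \cite{BGH1}, which concerns the holomorphic action of $G=K^\C$ on $\OO$.

\begin{teo}\label{main-2}
For every $F\in\faces(\hO)$ the set $\ext F$ of its extreme points is a closed orbit of a parabolic subgroup of $G$. Conversely, each parabolic subgroup of $G$ has exactly one closed orbit in $\OO$, and this orbit is $\ext F$ for some face $F$.
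\end{teo}

\section{Preliminaries on convex sets}

Let $E$ be a nonempty compact convex subset of a Euclidean space $V$; see \cite{Sch} for background. A \emph{face} of $E$ is a nonempty convex set $F\subset E$ that contains every segment of $E$ whose relative interior it meets. It is \emph{proper} if $F\neq E$. The \emph{exposed} faces are the sets
\[
F_u(E):=\{z\in E:\sx z,u\xs=\max_E\sx\cdot,u\xs\},\qquad u\in V.
\]
We allow $u=0$, so $E$ itself counts as exposed. Every nonempty convex set has nonempty relative interior, and every face of a polytope is exposed.

\begin{lemma}\label{absorb}
Let $F$ be a face of $E$.
\begin{enumerate}
\item[(a)] If $z_1,\dots,z_m\in E$ and $(z_1+\dots+z_m)/m\in F$, then $z_1\in F$.
\item[(b)] If $C\subset E$ is convex and $F$ meets $\relint C$, then $C\subset F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $m>1$ the mean lies in the relative interior of the segment joining $z_1$ to the mean of $z_2,\dots,z_m$. (b) A segment from a point of $C$ to a point $y\in F\cap\relint C$ can be prolonged beyond $y$ inside $C$.
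\end{proof}

\begin{lemma}\label{span}
If $\sigma$ is a face of a polytope $P\subset V$, then the nonempty set $C_\sigma:=\{u\in V:F_u(P)=\sigma\}$ spans
\[
\sigma^\perp=\{v\in V:\sx\cdot,v\xs\text{ is constant on }\sigma\}.
\]
\end{lemma}

\begin{proof}
Clearly $C_\sigma\subset\sigma^\perp$. Let $u\in C_\sigma$ and $v\in\sigma^\perp$. The function $\sx\cdot,u+\varepsilon v\xs$ is constant on $\sigma$. For small $\varepsilon>0$ it is strictly smaller at the finitely many vertices of $P$ outside $\sigma$, since this is so for $\varepsilon=0$. Hence $u+\varepsilon v\in C_\sigma$, and $v$ is a linear combination of $u$ and $u+\varepsilon v$.
\end{proof}

\section{Orbits and the maximal torus}

We keep the notation of the Introduction and write $g\cdot z$ for the adjoint action. The group $K$ need not be semisimple, and the orbit $\OO$ is arbitrary. For $S\subset\liek$, the subgroup fixing $S$ pointwise is denoted by $Z_K(S)$. We use the following textbook facts about a compact connected Lie group $K$ with maximal torus $T$ (see \cite[Ch.~IV]{Kna}).
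\begin{enumerate}
\item[(T1)] Every element of $\liek$ is $K$-conjugate to an element of $\liet$.
\item[(T2)] The vectors of $\liek$ fixed by $T$ are exactly those of $\liet$.
\item[(T3)] The group $W=N_K(T)/T$ is finite, and $K$-conjugate elements of $\liet$ are $W$-conjugate.
\end{enumerate}

\begin{lemma}\label{average}
There is an element $a\in T$ of finite order $m$ such that
\[
\pi(z)=\frac1m\bigl(z+a\cdot z+\dots+a^{m-1}\cdot z\bigr)\qquad\text{for all }z\in\liek .
\]
\end{lemma}

\begin{proof}
By (T2), $T$ acts on $\liet^\perp\otimes\C$ through finitely many nontrivial characters. Their kernels are closed and nowhere dense in $T$, while the elements of finite order are dense. So some $a$ of finite order $m$ lies in none of the kernels, and then $a$ fixes no nonzero vector of $\liet^\perp$. The right hand side of the formula is fixed by $a$. It therefore vanishes for $z\in\liet^\perp$, and it equals $z$ for $z\in\liet$.
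\end{proof}

\begin{lemma}\label{critical}
Let $S\subset\liet$, and let $z\in\hO$ lie in $F_u(\hO)$ for every $u\in S$. Then $h\cdot z\in\liet$ for some $h\in Z_K(S)$.
\end{lemma}

\begin{proof}
For $u\in S$ and $\xi\in\liek$ the function $t\mapsto\sx\exp(t\xi)\cdot z,u\xs$ has a maximum at $t=0$. So $0=\sx[\xi,z],u\xs=\sx\xi,[z,u]\xs$ for all $\xi$, that is $[z,u]=0$. Thus $z$ belongs to the Lie algebra of the compact connected group $Z_K(S)^0$. Since $T$ is a maximal torus of this group, (T1) applies to it and gives $h$.
\end{proof}

The next statement is the easy inclusion in Kostant's theorem. We include the proof.

\begin{cor}\label{projection}
$\pi(\hO)=\hO\cap\liet=P$.
\end{cor}

\begin{proof}
Clearly $P\subset\hO\cap\liet\subset\pi(\hO)$. Given $u\in\liet$, choose $z\in\OO$ that maximizes $\sx\cdot,u\xs$ on $\OO$, hence on $\hO$. By Lemma \ref{critical}, after moving $z$ by an element that fixes $u$, we may assume $z\in\OO\cap\liet\subset P$. So for every $y\in\hO$
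\[
\sx\pi(y),u\xs=\sx y,u\xs\leq\sx z,u\xs\leq\max_P\sx\cdot,u\xs .
\]
Thus no $u\in\liet$ separates $\pi(y)$ from $P$, and $\pi(y)\in P$.
\end{proof}

\section{Description of the faces by centralizers}

For $\sigma\in\faces(P)$ set
\[
F_\sigma:=\hO\cap\pi^{-1}(\sigma).
\]
Note that $F_\sigma\cap\liet=\sigma$. We use the set $C_\sigma$ of Lemma \ref{span}, with $V=\liet$.

\begin{prop}\label{formula}
Let $\sigma\in\faces(P)$.
\begin{enumerate}
\item[(a)] $F_\sigma=F_u(\hO)$ for every $u\in C_\sigma$. In particular $F_\sigma$ is an exposed face.
\item[(b)] $F_\sigma=Z_K(\sigma^\perp)\cdot\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $\sx z,u\xs=\sx\pi(z),u\xs$ and $\pi(\hO)=P$. So $z\in\hO$ maximizes $\sx\cdot,u\xs$ on $\hO$ exactly when $\pi(z)$ maximizes it on $P$.

(b) By Lemma \ref{span} the group $H:=Z_K(\sigma^\perp)$ equals $Z_K(C_\sigma)$. By (a) it preserves $F_\sigma$, so $H\cdot\sigma\subset F_\sigma$. Conversely let $z\in F_\sigma$. By (a), Lemma \ref{critical} applies with $S=C_\sigma$. It gives $h\in H$ with $h\cdot z\in F_\sigma\cap\liet=\sigma$.
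\end{proof}

The following is the central step.

\begin{prop}\label{all-faces}
Every face $F$ of $\hO$ is $K$-conjugate to $F_\sigma$ for some $\sigma\in\faces(P)$.
\end{prop}

\begin{proof}
Pick $y\in\relint F$. By (T1) we may conjugate $F$ so that $y\in\liet$. Since $P$ is a convex subset of $\hO$ and $y\in\hO\cap\liet=P$, the set $\sigma:=F\cap P$ is a face of $P$ containing $y$. The face $F_\sigma$ contains $y$, so $F\subset F_\sigma$ by Lemma \ref{absorb}(b).

Conversely let $z\in F_\sigma$. Then $\pi(z)\in\sigma\subset F$. By Lemma \ref{average}, $\pi(z)$ is the mean of the points $z,a\cdot z,\dots,a^{m-1}\cdot z$ of $\hO$. So $z\in F$ by Lemma \ref{absorb}(a).
\end{proof}

\section{Conjugacy of faces and the momentum polytope}\label{polytope}

If $n\in N_K(T)$ represents $w\in W$, then $n$ commutes with $\pi$, so
\begin{equation}\label{equivariance}
n\cdot F_\sigma=F_{w\sigma}.
\end{equation}

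\begin{lemma}\label{order}
Let $\sigma,\tau\in\faces(P)$. If $g\cdot F_\sigma\subset F_\tau$ for some $g\in K$, then $w\sigma\subset\tau$ for some $w\in W$.
\end{lemma}

\begin{proof}
Pick $y\in\relint\sigma$. Since $g\cdot y\in F_\tau=Z_K(\tau^\perp)\cdot\tau$, the point $y$ is $K$-conjugate to a point of $\tau$. By (T3) that point is $wy$ for some $w\in W$. So the face $\tau$ meets $\relint(w\sigma)$, and $w\sigma\subset\tau$ by Lemma \ref{absorb}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{formula}. The map $\sigma\mapsto F_\sigma$ descends to the quotients by \eqref{equivariance}, and the induced map is surjective by Proposition \ref{all-faces}. If $F_\sigma$ and $F_\tau$ are $K$-conjugate, Lemma \ref{order} gives $w,w'\in W$ with $w\sigma\subset\tau$ and $w'\tau\subset\sigma$. Then the faces $w\sigma\subset\tau$ have the same number of vertices, so they are equal. This proves injectivity. Since $F_P=\hO$, proper faces correspond to proper faces. Finally, a conjugate of an exposed face is exposed.
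\end{proof}

\begin{example}
Let $K=\operatorname{U}(n)$, identify $\liek$ with the Hermitian matrices, and let $\OO$ be the set of orthogonal projectors of rank one. Then $\hO$ consists of the positive semidefinite matrices of trace one, $\pi$ takes the diagonal part, and $P$ is the standard simplex. In Lemma \ref{average} one can take $a=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$ with $\zeta=e^{2\pi i/n}$. Let $\sigma$ be the face of $P$ spanned by the first $k$ vertices. Then $\sigma^\perp$ consists of the diagonal matrices whose first $k$ entries agree, and $Z_K(\sigma^\perp)=\operatorname{U}(k)\times\operatorname{U}(1)^{n-k}$. So $F_\sigma$ is the set of matrices in $\hO$ supported on $\C^k$, and the conjugacy classes of faces are indexed by $k=1,\dots,n$.
\end{example}

\begin{remark}
Lemma \ref{average} depends on $\liet$ being the fixed space of a subgroup of $K$. A section of a polar representation need not have this property. So we do not claim to reprove the more general results of \cite{BGH2,BGH3,KS,Shi}.
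\end{remark}

\section{Faces and parabolic subgroups}\label{complex}

In this section we prove Theorem \ref{main-2}. Roots enter here, since they are needed to describe parabolic subgroups. Given that all faces are exposed, the argument is standard, and the use of Borel's fixed point theorem follows \cite{BGH1}.

We regard the roots as real linear forms on $\liet$, so that $[v,X]=i\alpha(v)X$ for $v\in\liet$ and $X\in\lieg_\alpha$. For $y\in\liet$ let $Q_y\subset G$ be the parabolic subgroup with Lie algebra
\[
\liet^\C\oplus\bigoplus_{\alpha(y)\leq0}\lieg_\alpha .
\]
We recall the following facts (see \cite{Bor,Huc,Kna}).
\begin{enumerate}
\item[(P1)] The orbit $\OO$ is a projective variety on which $G$ acts algebraically, extending the action of $K$. The stabilizer of $y\in\OO\cap\liet$ is $Q_y$.
\item[(P2)] Every parabolic subgroup is $K$-conjugate to $Q_u$ for some $u\in\liet$. Moreover $K\cap Q_u=Z_K(u)$, and this group is connected.
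\item[(P3)] If $B$ is a Borel subgroup, then $G=KB$, and $B$ has a fixed point in every nonempty projective variety on which it acts algebraically.
\end{enumerate}

Fix $u\in\liet$ and choose positive roots so that $u$ lies in the closed positive chamber $\cchamber$. Let $x$ be the unique point of $\OO\cap\cchamber$, and let $B$ be the Borel subgroup defined by the negative roots. For $y\in\liet$ we have $B\subset Q_y$ if and only if $y\in\cchamber$.

\begin{prop}\label{parabolic}
We have $\ext F_u(\hO)=Z_K(u)\cdot x=Q_u\cdot x$, and this is the only closed orbit of $Q_u$ in $\OO$.
\end{prop}

\begin{proof}
Since $\OO$ lies on a sphere, $\ext\hO=\OO$. Hence $M:=\ext F_u(\hO)$ equals $\OO\cap F_u(\hO)$, the set of maximum points of $\sx\cdot,u\xs$ on $\OO$. It is nonempty and stable under $H:=Z_K(u)$.

Let $z\in M$. By Lemma \ref{critical} we can move $z$ into $\liet$ by an element of $H$. The roots of $H$ are those that vanish at $u$. Using the Weyl group of $H$ we can thus also arrange that $\alpha(z)\geq0$ for every positive root with $\alpha(u)=0$. For any other positive root $\alpha(u)>0$, and the reflection $s_\alpha\in W$ gives
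\[
0\leq\sx z,u\xs-\sx s_\alpha z,u\xs=\frac{2\alpha(z)\alpha(u)}{|\alpha|^2}.
\]
So again $\alpha(z)\geq0$. Therefore $z\in\cchamber$, that is $z=x$. This shows that $M=H\cdot x$.

Since $B\subset Q_u$, (P2) and (P3) give $Q_u=HB$. Since $B\subset Q_x$ fixes $x$, we get $Q_u\cdot x=H\cdot x$, which is compact. Finally, any closed $Q_u$-orbit is a projective variety, so it contains a point $y$ fixed by $B$. Then $y\in\liet$ by (T2), and $B\subset Q_y$ by (P1). So $y\in\cchamber$ and $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
By Propositions \ref{formula} and \ref{all-faces}, every face is $K$-conjugate to $F_u(\hO)$ for some $u\in\liet$. By (P2), every parabolic subgroup is $K$-conjugate to $Q_u$ for some $u\in\liet$. Both assertions are invariant under conjugation by $K$, so they follow from Proposition \ref{parabolic}.
\end{proof}

Since $x$ lies in the Lie algebra of $Z_K(u)$, the equality $F_u(\hO)=\conv(Z_K(u)\cdot x)$ also recovers the result of \cite{BGH1} that each face of $\hO$ is a coadjoint orbitope of a subgroup of $K$.

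\end{document}
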